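\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathsf V}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\diam}{\mathrm{diam}}

\title{Chasing positive bodies in earthmover distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that mixed packing and covering constraints can be chased with competitive ratio
$O((\log n)^2)$ when movement is measured by transportation cost on an arbitrary $n$-point
metric space and the constraints may be violated by a fixed factor $1\pm\e$. This ratio is
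optimal, and it does not depend on the coefficients, the total mass, or the aspect ratio.
Bhattacharya, Buchbinder, Levin, and Saranurak (2023) obtained a logarithmic ratio for weighted
$\ell_1$ norms. For general metrics, the best previous bound was the $O(n)$ ratio for arbitrary
convex bodies. The proof is information-theoretic: it uses a multiscale entropy to follow the
posterior mean of the offline optimum, up to truncation and a factor $1\pm\e$ in every coordinate.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Consider a set $X$ of $n\ge 2$ sites, a depot $o\notin X$, and a metric $d$ on $X\cup\{o\}$.
A vector $x\in\R_+^X$ records how much of a divisible resource is held at each site. The resource
can be carried between sites, and to or from the depot, at a cost of mass times distance.
Changing $x$ by $z\in\R^X$ therefore costs the \emph{earthmover norm} $\|z\|_d$, the minimum
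cost of a flow on $X\cup\{o\}$ with net inflow $z(i)$ at every site $i$. By duality,
\[
  \|z\|_d=\max\left\{\langle\varphi,z\rangle \;:\;
  \varphi:X\cup\{o\}\to\R \text{ is $1$-Lipschitz},\ \varphi(o)=0\right\}.
\]

A \emph{positive body} $K$ and its relaxation $K^\e$ are sets of the form
\begin{align*}
  K&=\{x\in\R_+^X : Cx\ge\mathbf c,\ Px\le\mathbf b\},\\
  K^\e&=\{x\in\R_+^X : Cx\ge(1-\e)\mathbf c,\ Px\le(1+\e)\mathbf b\},
\end{align*}
where $C,P,\mathbf c,\mathbf b$ have nonnegative entries and any number of rows. An online
algorithm starts at a given $x_0\in\R_+^X$ and receives nonempty positive bodies
$K_1,K_2,\ldots$ one at a time. It has \emph{slack $\e$} if it always answers $K_t$ with a point
$x_t\in K_t^\e$. It is \emph{$\alpha$-competitive} if there is a constant $\beta$ such that, on
every finite input,
\[
  \sum_t\|x_t-x_{t-1}\|_d\le \beta+\alpha\cdot
  \min\Big\{\sum_t\|y_t-y_{t-1}\|_d \;:\; y_0=x_0,\ y_t\in K_t\Big\}.
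\]
For a randomized algorithm, the left side is replaced by its expectation.

Chasing arbitrary convex bodies \cite{FL93} admits an $O(n)$ ratio in every $n$-dimensional norm
(\cite{Sel20}; see also \cite{AGGT21}), and a linear lower bound for every norm appears in
\cite{Chr26}. Positive bodies were introduced in \cite{BBLS23} to escape polynomial lower bounds.
That paper gives the ratio $O(\e^{-1}\log(n/\e))$ for weighted $\ell_1$ norms. It shows that the
ratio is at least $\Omega(\min\{\sqrt n,\ \e^{-1}/\sqrt{\log(1/\e)}\})$, so slack is needed, and
it notes that no polylogarithmic ratio is possible in $\ell_p$ for fixed $p>1$.

Weighted $\ell_1$ is the earthmover norm of a star centered at the depot. On general metrics,
polylogarithmic ratios are known for particular families of requests. For metrical task systems
the answer is $\Theta((\log n)^2)$ \cite{BCLL19,CL19,BCR23}. For $k$ servers, a long line of work
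(see \cite{BCLLM18}) led to the ratio $O((\log k)^2)$ in \cite{OAI26}. Allocation with separable
monotone convex costs was solved on stars in \cite{BC22}. These results leave open whether
\emph{every} sequence of packing and covering constraints can be chased with a polylogarithmic
ratio on every metric. We have not seen the question posed in this generality, and we know of no
earlier bound better than $O(n)$.

We answer it with a deterministic $O(\e^{-1}\log n\log(n/\e))$-competitive algorithm with slack
$\e$. On ultrametrics the ratio is $O(\e^{-1}\log(n/\e))$. Both bounds are optimal for fixed $\e$.
The same argument handles monotone convex service costs, and arbitrary convex bodies in the unit
cube when a relative error is tolerated. It also gives a ratio independent of $k$ for the weighted
$k$-server problem with resource augmentation on any finite metric. Unlike \cite{BBLS23}, we make
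no claim about running time, and our bounds do not improve for sparse constraints.

\paragraph{Competitive analysis via the posterior mean.}
Suppose that the input is drawn from a known distribution, and let $Y_t$ be the position of the
offline optimum. By convexity, the mean $\mu_t$ of $Y_t$ given the first $t$ requests lies in
$K_t$. If one could follow $\mu_t$ cheaply, the minimax theorem would yield a worst-case
algorithm. This approach is developed systematically in \cite{KMPS26}.

There are three obstacles. First, $\mu_t$ may oscillate for a long time while $Y_t$ stands still.
We therefore update lazily, and the available slack has to be shared among all scales of the
metric. Second, the problem has no unit of mass. If a hidden quantity equals $2^m$ with
probability $2^{-m}$ and is otherwise zero, and it is revealed by $m$ coin flips, then its mean is
$1$, but following the posterior mean within a fixed factor costs $\Omega(m)$. Rare large values
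must be ignored. Third, a packing constraint can forbid any site, so there is no safe place to
keep surplus mass.

For the first obstacle we use the noisy conditional entropy of \cite{CL19}, in the form given by
\cite{EL21} for an arbitrary reference distribution on the arcs leaving a vertex. From these papers
we take the divergence, its rates and noise terms, and the fact that the rates telescope along
paths. We run no gradient descent; the divergence serves only to pay for lazy updates.

The closest earlier argument is the tree allocation theorem of \cite{OAI26}. Given $k$ hidden
servers on a tree, it maintains subtree amounts that serve the requests and stay below a constant
multiple of the posterior counts, with surplus mass parked at internal vertices. Several devices
in our \emph{lower envelope} appear there: level sets of subtree masses, lazily refreshed
estimates, slowly varying proportions, and a remainder rule for a dominant child. We need accuracy
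$1\pm\e$, arbitrary real masses, and no parking. We obtain these from a truncation whose movement
is within a constant factor of that of $Y$, and from an \emph{upper envelope} that always leaves
room for the surplus at the leaves.

\section{The multiscale tracking problem}

\paragraph{Separated forests.}
A \emph{separated forest over $X$} is a rooted forest with leaf set $X$ and vertex weights
$w_v>0$ such that every internal vertex $u$ has at least two children, and these have a common
weight $w'_u\le w_u/4$. A root may be a leaf. There are fewer than $2n$ vertices. We write
$v\prec u$ if $v$ is a child of $u$. For $z\in\R^X$, let $z(v)$ be the sum of $z$ over the leaves
below $v$, and put
\[
  \|z\|_w:=\sum_v w_v|z(v)|.
\]
Join every vertex $v$ to its parent, or to $o$ if $v$ is a root, by an edge of length $w_v$.
If $d_w$ is the resulting tree metric on $X\cup\{o\}$, then $\|\cdot\|_w=\|\cdot\|_{d_w}$.

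\begin{observation}\label{obs:sum}
If nonnegative numbers satisfy $\sum_{v\prec u}c_v\le 2c_u+\sum_{v\prec u}e_v$ at every internal
vertex $u$, and $c_v\le e_v$ at every root, then $\sum_v w_vc_v\le 2\sum_v w_ve_v$.
\end{observation}

Indeed, multiplying the inequality at $u$ by $w'_u$ and summing gives
$\sum_v w_vc_v\le\frac12\sum_v w_vc_v+\sum_v w_ve_v$.

\paragraph{Hidden processes.}
Fix a finite probability space in which every outcome has positive probability, and a filtration
$\cF_0\subseteq\cdots\subseteq\cF_T$ with $\cF_0$ trivial. Write $\E_t$ and $\Pr_t$ for
conditioning on $\cF_t$. A \emph{process} is a sequence $Z=(Z_0,\ldots,Z_T)$ of random variables
with $Z_0$ constant. It need not be adapted. We use the notation
\[
  \Delta Z_t:=Z_t-Z_{t-1},\qquad \TV(Z):=\E\sum_{t=1}^T|\Delta Z_t|.
\]
A relation written without a time index is asserted at all times and for all outcomes.

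\paragraph{The noisy divergence.}
For $\delta\in(0,1]$, $\sigma\in[0,1]$, and $0\le A\le B$, define
\[
  D_\delta(A,B;\sigma):=(A+\delta B)\ln\frac{A/B+\delta}{\sigma+\delta}+\sigma B-A,
\]
with value $0$ when $B=0$. This is the contribution of one arc to the divergence of
\cite{CL19,EL21}. If $\xi:=(A/B+\delta)/(\sigma+\delta)$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
  D_\delta(A,B;\sigma)=B(\sigma+\delta)(\xi\ln\xi-\xi+1)
  \ge B(\sigma+\delta)\frac{(\xi-1)^2}{2\max(1,\xi)}\ge 0.
\end{equation}
The function is continuous in $(A,B)$, and for $B>0$,
\begin{equation}\label{eq:deriv}
  \partial_AD_\delta=\ln\xi,\qquad
  \partial_BD_\delta=\delta\ln\xi+\sigma-A/B,\qquad
  |\ln\xi|\le\ln(1+1/\delta).
\end{equation}

\subsection{Lazy dynamics}

Consider processes $0\le A\le B$, and set $b_t:=\E_tB_t$ and $q_t:=\E_tA_t/b_t$. When $b_t=0$ we
take $q_t:=q_{t-1}$, and $q_0\in[0,1]$ is arbitrary if $b_0=0$. For $\gamma\in(0,1/2]$, the
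\emph{$(\gamma,\delta)$-lazy copy} of $q$ is the adapted process given by $\sigma_0:=q_0$ and
\[
  \sigma_t:=\begin{cases}
    \sigma_{t-1} & \text{if } |q_t-\sigma_{t-1}|\le\gamma(\sigma_{t-1}+\delta),\\
    q_t & \text{otherwise.}
  \end{cases}
\]
We always have $|q-\sigma|\le\gamma(\sigma+\delta)$, and hence $\sigma+\delta\le2(q+\delta)$.
With $\sigma^\pm:=\sigma\pm\gamma(\sigma+\delta)$, it follows that
\begin{equation}\label{eq:lazy}
  q-4\gamma(q+\delta)\le\sigma^-\le q\le\sigma^+\le q+4\gamma(q+\delta),
  \qquad \sigma\le 2q+\delta.
\end{equation}

\begin{lemma}\label{lem:lazy}
The lazy copy satisfies
\[
  \frac\gamma3\,\E\sum_t b_t|\Delta\sigma_t|\le
  \E\sum_t\big[D_\delta(A_t,B_t;\sigma_{t-1})-D_\delta(A_{t-1},B_{t-1};\sigma_{t-1})\big].
\]
\end{lemma}

\begin{proof}
The quantity $D_\delta(A_t,B_t;\sigma_t)$ is nonnegative and vanishes at $t=0$. By telescoping,
it suffices to show that
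\[
  \E_t\big[D_\delta(A_t,B_t;\sigma_{t-1})-D_\delta(A_t,B_t;\sigma_t)\big]
  \ge\frac\gamma3\, b_t|\Delta\sigma_t|.
\]
Fix an atom of $\cF_t$ on which $\sigma_t\ne\sigma_{t-1}$; on other atoms both sides vanish.
Then $b_t>0$ and $\sigma_t=q_t$. The bracket is linear in $(A_t,B_t)$ with $\cF_t$-measurable
coefficients, so its conditional expectation is
\[
  b_t\Big[(q_t+\delta)\ln\frac{q_t+\delta}{\sigma_{t-1}+\delta}+\sigma_{t-1}-q_t\Big]
  =b_tD_\delta(q_t,1;\sigma_{t-1}).
\]
For $\xi:=(q_t+\delta)/(\sigma_{t-1}+\delta)$ we have $|\xi-1|>\gamma$, and therefore
$|\xi-1|/\max(1,\xi)\ge\gamma/(1+\gamma)\ge2\gamma/3$.
Since $(\sigma_{t-1}+\delta)|\xi-1|=|\Delta\sigma_t|$, the claim follows from \eqref{eq:taylor}.
\end{proof}

\subsection{Trackable norms and admissible requests}

Let $\e,p\in(0,1/2]$ and $\rho>0$. Call a norm on $\R^X$ \emph{$(\rho,\e,p)$-trackable} if the
following holds for every filtered space as above and every process $Y$ in $\R_+^X$. There are an
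adapted process $x$ in $\R_+^X$ with $x_0=Y_0$, and events $G_t$ with $\Pr_t(G_t)\ge1-p$, such that
\begin{gather}
  (1-\e)\,\E_t[Y_t\one_{G_t}]\le x_t\le(1+\e)\,\E_t[Y_t]
  \quad\text{coordinatewise},\label{eq:track}\\
  \E\sum_t\|\Delta x_t\|\le\rho\;\E\sum_t\|\Delta Y_t\|.\label{eq:move}
\end{gather}

A \emph{request} is a pair $(f,\tilde f)$ of lower semicontinuous functions
$\R_+^X\to[0,\infty]$ with $\tilde f$ convex. The offline player pays $f$ and the online player
pays $\tilde f$. The request is \emph{$(\e,p)$-admissible} if
\[
  \tilde f(x)\le\frac{\E f(Y)}{1-p}
\]
whenever $Y\in\R_+^X$ is a random vector on a finite probability space, $G$ is an event with
$\Pr(G)\ge1-p$, and $(1-\e)\E[Y\one_G]\le x\le(1+\e)\E Y$. For a finite request sequence $\omega$,
let
\[
  \cost^*(\omega):=\inf\Big\{\sum_t\big(f_t(y_t)+\|y_t-y_{t-1}\|\big) \;:\;
  y_0=x_0,\ y_t\in\R_+^X\Big\}.
\]

Throughout, we put $\Gamma:=1$ if $d$ is an ultrametric on $X\cup\{o\}$, and $\Gamma:=\log_2n$
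otherwise. All implied constants are absolute. Here is the main result.

\begin{theorem}\label{thm:main}
For every $d$, $x_0$, and $\e\in(0,1/2]$, there is a deterministic algorithm for chasing positive
bodies in $\|\cdot\|_d$ that has slack $\e$ and is $O(\Gamma\e^{-1}\log(n/\e))$-competitive, with
$\beta=0$.

Conversely, for every $n$ there is a metric on which every randomized algorithm with slack $1/2$
has ratio $\Omega((\log n)^2)$, and an ultrametric on which it has ratio $\Omega(\log n)$.
\end{theorem}

The upper bound is a consequence of two statements. We establish the first in
Section~\ref{sec:analysis} and the second in Section~\ref{sec:construction}.

\begin{theorem}\label{thm:minimax}
If a norm is $(\rho,\e,p)$-trackable, then for every $x_0$ there is a deterministic online
algorithm such that, on every finite sequence $\omega$ of $(\e,p)$-admissible requests,
\[
  \sum_t\tilde f_t(x_t)+\frac1\rho\sum_t\|x_t-x_{t-1}\|\le\frac{\cost^*(\omega)}{1-p}.
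\]
\end{theorem}

\begin{theorem}\label{thm:track}
For all $\e,p\in(0,1/2]$, the norm $\|\cdot\|_d$ is $(\rho,\e,p)$-trackable with
$\rho\le O(\Gamma\e^{-1}\log(n/p))$.
\end{theorem}

\section{Construction of a tracking process}\label{sec:construction}

Section~\ref{sec:forest} relates $\|\cdot\|_d$ to a separated forest.
Sections~\ref{sec:trunc} and~\ref{sec:prop} give two local tools, one for the mass at a vertex and
one for its division among the children. In Section~\ref{sec:env} we combine them into a lower and
an upper envelope. In Section~\ref{sec:movement} we show that the envelopes move slowly and that
one can stay between them.

\subsection{Reduction to forests}\label{sec:forest}

\begin{theorem}[\cite{FRT04}]\label{thm:frt}
For every metric $d$ on $N\ge2$ points, there is a random ultrametric $d'$ on the same points such
that $d'\ge d$ always, and $\E\,d'(i,j)\le O(\log N)\,d(i,j)$ for all $i,j$.
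\end{theorem}

\begin{lemma}\label{lem:forest}
For every ultrametric $d$ on $X\cup\{o\}$, there is a separated forest over $X$ with
$d\le d_w\le11d$.
\end{lemma}

\begin{proof}
Round each nonzero distance up to an integer power of $4$. The result is an ultrametric $\bar d$
with $d\le\bar d\le4d$. Its balls, viewed as sets, form a rooted tree under inclusion. Give each
ball other than the whole space a weight equal to the diameter of its parent, and delete the balls
that contain $o$. What remains is a separated forest over $X$.

For $i\ne j$ in $X\cup\{o\}$, the distance $d_w(i,j)$ is the total weight of the remaining balls
that contain exactly one of $i$ and $j$. Let $u$ be the smallest ball containing both, so that
$\diam(u)=\bar d(i,j)$. The balls in question form two chains strictly below $u$, and each chain
weighs at most $\frac43\bar d(i,j)$. Of the two children of $u$ that contain $i$ and $j$, at least
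one avoids $o$. Hence $\bar d\le d_w\le\frac83\bar d$.
\end{proof}

\subsection{Truncation}\label{sec:trunc}

After discarding rare large values, we can follow the posterior mean of a scalar with purely
multiplicative error. It will be important that the truncation itself loses only a constant factor
in movement.

\begin{lemma}\label{lem:trunc}
Let $Z\ge0$ be a process and $\kappa,\pi\in(0,1/2]$. There are a process $\hat Z$ with
$0\le\hat Z\le Z$ and $\hat Z_0=Z_0$, and an adapted process $a$, such that
\begin{enumerate}
\item[(i)] $\Pr_t(\hat Z_t\ne Z_t)\le\pi$;
\item[(ii)] $(1-\kappa)\E_t\hat Z_t\le a_t\le\E_t\hat Z_t$;
\item[(iii)] $\TV(\hat Z)\le2\TV(Z)$ and $\TV(a)\le O(\kappa^{-1}\log(1/\pi))\,\TV(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $Z$ takes values in $\{0,1\}$, and put $z_t:=\E_tZ_t$. Define an adapted switch
by $\chi_0:=Z_0$ and
\[
  \chi_t:=\begin{cases}
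    1&\text{if } z_t>\pi,\\
    0&\text{if } z_t\le\pi/4,\\
    \chi_{t-1}&\text{otherwise.}
  \end{cases}
\]
Let $\hat Z:=\chi Z$. Since $\chi_t=0$ implies $z_t\le\pi$, we have (i).

To bound $\TV(\hat Z)$, use the potential $\Psi:=2(1-\chi)Z+\pi\chi(1-Z)$, which is nonnegative
and initially zero. In step $t$, change $Z$ first and $\chi$ second. When $Z$ changes, the
movement of $\chi Z$ plus the change of $\Psi$ is at most $2|\Delta Z_t|$. When $\chi$ changes,
the product $\chi Z$ moves by $Z_t$. Given $\cF_t$, the expectation of this movement plus the
change of $\Psi$ is
\begin{align*}
  z_t-2z_t+\pi(1-z_t)&\le0 &&\text{if $\chi$ turns on, since } z_t>\pi,\\
  z_t+2z_t-\pi(1-z_t)&\le0 &&\text{if $\chi$ turns off, since } z_t\le\pi/4\le1/4.
\end{align*}
Summing over $t$ gives $\TV(\hat Z)\le2\TV(Z)$.

The posterior $q_t:=\E_t\hat Z_t=\chi_tz_t$ is either $0$ or larger than $\delta:=\pi/4$. Let
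$\sigma$ be its $(\kappa/8,\delta)$-lazy copy, with $A=\hat Z$ and $B\equiv1$, and set
$a:=\max(\sigma^-,0)$. By \eqref{eq:lazy} we have $0\le a\le q$, and if $q>0$ then
$a\ge q-\frac\kappa2(q+\delta)\ge(1-\kappa)q$. This proves (ii). Lemma~\ref{lem:lazy} and
\eqref{eq:deriv} give
\[
  \TV(a)\le\TV(\sigma)\le\frac{24}\kappa\ln(1+4/\pi)\,\TV(\hat Z),
\]
which completes (iii).

In general, let $0=\zeta_0<\zeta_1<\cdots<\zeta_m$ list $0$ and all values taken by $Z$ at any
time. With $Z^k:=\one_{\{Z\ge\zeta_k\}}$,
\[
  Z=\sum_{k\ge1}(\zeta_k-\zeta_{k-1})Z^k,\qquad
  \TV(Z)=\sum_{k\ge1}(\zeta_k-\zeta_{k-1})\TV(Z^k).
\]
Apply the construction to every $Z^k$, and define $\hat Z$ and $a$ by the same linear combination.
Then (ii) and (iii) follow by summation. For (i), fix an atom of $\cF_t$. If all switches are on
there, then $\hat Z_t=Z_t$. Otherwise let $k$ be the least index whose switch is off. Then
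$\hat Z_t\ne Z_t$ implies $Z_t\ge\zeta_k$, an event of conditional probability at most $\pi$.
\end{proof}

\subsection{Proportions}\label{sec:prop}

Next we divide a mass among several parts. Part $j$ is allowed a relative error proportional to
$\eta_j=\log_2(1/\theta_j)$. This error can be very small when $\theta_j$ is close to $1$, which
is why the depth of the forest will not matter.

\begin{lemma}\label{lem:prop}
Let $\theta$ be a strictly positive probability vector on a finite set $J$ with $|J|\ge2$, let
$\eta_j:=\log_2(1/\theta_j)$, and suppose that $\gamma>0$ satisfies $\gamma\eta_j\le1/16$ for all
$j$. Let $A(j)\ge0$, $j\in J$, be processes, and put $B:=\sum_jA(j)$ and $b_t:=\E_tB_t$. There are
adapted nonnegative processes $s(j)$ and $r(j)$ such that
\begin{align}
  \textstyle\sum_js(j)&=1, & s_t(j)\,b_t&\ge(1-8\gamma\eta_j)\,\E_tA_t(j),\label{eq:s}\\
  \textstyle1\le\sum_jr(j)&\le2, & r_t(j)\,b_t&\le(1+16\gamma\eta_j)\,\E_tA_t(j),\label{eq:r}
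\end{align}
and
\begin{equation}\label{eq:sr}
  \E\sum_tb_t\sum_j\big(|\Delta s_t(j)|+|\Delta r_t(j)|\big)\le\frac{144}\gamma\sum_j\TV(A(j)).
\end{equation}
\end{lemma}

\begin{proof}
Put $q_t(j):=\E_tA_t(j)/b_t$. When $b_t=0$, keep the previous vector, or use $\theta$ if $t=0$.
Thus $q$ is always a probability vector. Choose $h$ maximizing $\theta_h$, and let
$J':=J\setminus\{h\}$. For $j\in J'$ we have $\eta_j\ge1$. Set
\[
  \gamma_j:=\gamma\eta_j,\qquad\delta_j:=\theta_j/\eta_j,
\]
so that $\gamma_j\ge\gamma$ and $\gamma_j\delta_j=\gamma\theta_j$. Let $\sigma(j)$ be the
$(\gamma_j,\delta_j)$-lazy copy of $q(j)$. Define
\begin{align*}
  s(j)&:=(1-8\gamma_j)\,\sigma^+(j), & r(j)&:=(1+16\gamma_j)\max(\sigma^-(j),0)
  \qquad(j\in J'),\\
  s(h)&:=1-\sum_{j\in J'}s(j), & r(h)&:=\max\Big(1-\sum_{j\in J'}r(j),\,0\Big).
\end{align*}

For $j\in J'$, \eqref{eq:lazy} gives $s(j)\ge(1-8\gamma_j)q(j)$ and
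$r(j)\le(1+16\gamma_j)q(j)\le2q(j)$. Using $\gamma_j\le1/16$, it also gives
\begin{align*}
  s(j)&\le(1-8\gamma_j)\big((1+4\gamma_j)q(j)+4\gamma\theta_j\big)
       \le q(j)+4\gamma(\theta_j-q(j)),\\
  r(j)&\ge(1+16\gamma_j)\big((1-4\gamma_j)q(j)-4\gamma\theta_j\big)
       \ge q(j)-8\gamma(\theta_j-q(j)).
\end{align*}
Now
\[
  \sum_{j\in J'}(\theta_j-q(j))=q(h)-\theta_h\le(1-\theta_h)\,q(h)\le\eta_h\,q(h).
\]
Summing the two preceding bounds over $J'$ therefore yields
\[
  s(h)\ge(1-4\gamma\eta_h)\,q(h)\ge0,\qquad r(h)\le(1+8\gamma\eta_h)\,q(h).
\]
Also $\sum_Jr(j)=\max(1,\sum_{J'}r(j))\in[1,2]$. This proves \eqref{eq:s} and \eqref{eq:r}.

For $j\in J'$ we have $|\Delta s(j)|\le|\Delta\sigma(j)|$ and
$|\Delta r(j)|\le2|\Delta\sigma(j)|$, and coordinate $h$ moves at most as much as all others
together. The left side of \eqref{eq:sr} is thus at most
$6\,\E\sum_tb_t\sum_{J'}|\Delta\sigma_t(j)|$. For $A\in\R_+^J$ with sum $B$, define
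\[
  \Phi(A;\sigma):=\sum_{j\in J'}\frac1{\eta_j}\,D_{\delta_j}\big(A(j),B;\sigma(j)\big).
\]
Dividing the inequality of Lemma~\ref{lem:lazy} for part $j$ by $\eta_j$ and summing,
\[
  \frac\gamma3\,\E\sum_tb_t\sum_{j\in J'}|\Delta\sigma_t(j)|
  \le\E\sum_t\big[\Phi(A_t;\sigma_{t-1})-\Phi(A_{t-1};\sigma_{t-1})\big].
\]
It remains to check that $\Phi(\cdot\,;\sigma_{t-1})$ is $8$-Lipschitz with respect to $\ell_1$.
For $j\in J'$ we have $\ln(1+1/\delta_j)=\ln(1+\eta_j2^{\eta_j})\le2\eta_j$. By \eqref{eq:lazy},
$\sum_{J'}\sigma_{t-1}(j)\le3$. So \eqref{eq:deriv} bounds each partial derivative, at every
$A\ne0$, in absolute value by
\[
  2+\sum_{j\in J'}\big(2\theta_j+\sigma_{t-1}(j)+A(j)/B\big)\le 8.
\]
As $\Phi$ is continuous at $A=0$, this proves \eqref{eq:sr}.
\end{proof}

\subsection{The two envelopes}\label{sec:env}

Fix a separated forest over $X$, a process $Y$ in $\R_+^X$, and $\e,p\in(0,1/2]$. Put
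\[
  \kappa:=\frac\e4,\qquad\pi:=\frac p{2n},\qquad\gamma:=\frac\e{64\log_2n}.
\]
Let $n_v$ be the number of leaves below $v$. For $v\prec u$, set $\theta_v:=n_v/n_u$ and
$\eta_v:=\log_2(1/\theta_v)$. Let $H_v$ be the sum of $\eta$ over the non-root vertices on the path
from the root to $v$, including $v$. This sum telescopes, so
\begin{equation}\label{eq:depth}
  \gamma H_v\le\gamma\log_2n=\e/64.
\end{equation}

\paragraph{Truncated masses.}
We define processes $Z(v)$, $\hat Z(v)$, and $a(v)$ from the roots down. At a root, $Z(v):=Y(v)$.
Once $Z(u)$ is defined, let $\hat Z(u)$ and $a(u)$ be given by Lemma~\ref{lem:trunc} with
parameters $\kappa,\pi$. For $v\prec u$, put
\[
  Z(v):=\lambda(v)\hat Z(u),\qquad\lambda(v):=Y(v)/Y(u),
\]
with $\lambda(v):=\theta_v$ when $Y(u)=0$. Then $\sum_{v\prec u}Z(v)=\hat Z(u)$. By induction,
$\hat Z(v)\le Z(v)\le Y(v)$, with equality at time $0$. Write
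\[
  m_t(v):=\E_t\hat Z_t(v),\qquad\mu_t(v):=\E_tY_t(v).
\]
Let $G_t$ be the event that $\hat Z_t(v)=Z_t(v)$ for all $v$. A union bound gives
$\Pr_t(G_t)\ge1-p$. On $G_t$ we have $\hat Z_t(v)=Y_t(v)$ for all $v$, and hence
\begin{equation}\label{eq:m}
  \E_t[Y_t(v)\one_{G_t}]\le m_t(v)\le\mu_t(v),\qquad m_0(v)=Y_0(v).
\end{equation}

\paragraph{Envelopes.}
At each internal vertex $u$ we apply Lemma~\ref{lem:prop} twice, with $J$ the set of children of
$u$. This is allowed by \eqref{eq:depth}. We take $s(v)$ from the application to the truncated
masses $Z(v)$, for which $b=m(u)$. We take $r(v)$ from the application to the \emph{untruncated}
masses $Y(v)$, for which $b=\mu(u)$. At a root, let $L(v):=a(v)$ and $U(v):=a(v)/(1-\kappa)$.
For $v\prec u$, let
\[
  L(v):=\min\big\{a(v),\ s(v)L(u)\big\},\qquad
  U(v):=\max\Big\{\frac{a(v)}{1-\kappa},\ r(v)U(u)\Big\}.
\]
These processes are adapted and nonnegative.

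\begin{lemma}\label{lem:env}
At every vertex $v$,
\[
  (1-\e)\,m(v)\le L(v)\le m(v)\le U(v)\le(1+\e)\,\mu(v).
\]
At every internal vertex $u$, we have $\sum_{v\prec u}L(v)\le L(u)$ and
$U(u)\le\sum_{v\prec u}U(v)$.
\end{lemma}

\begin{proof}
The second assertion follows from $\sum s(v)=1\le\sum r(v)$. The inequalities
$L(v)\le m(v)\le U(v)$ follow from Lemma~\ref{lem:trunc}(ii). We show by induction from the roots
that
\begin{equation}\label{eq:induct}
  L(v)\ge(1-\kappa-8\gamma H_v)\,m(v),\qquad
  U(v)\le\frac{e^{16\gamma H_v}}{1-\kappa}\,\mu(v).
\end{equation}
Since $(1-\kappa)m(v)\le a(v)\le\mu(v)$, the terms involving $a(v)$ obey these bounds. This settles
the roots. For $v\prec u$, use \eqref{eq:s}, \eqref{eq:r}, and $\E_tZ_t(v)\ge m_t(v)$ to obtain
\begin{align*}
  s(v)L(u)&\ge(1-\kappa-8\gamma H_u)\,s(v)m(u)
          \ge(1-\kappa-8\gamma H_u)(1-8\gamma\eta_v)\,m(v),\\
  r(v)U(u)&\le\frac{e^{16\gamma H_u}}{1-\kappa}\,r(v)\mu(u)
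          \le\frac{e^{16\gamma H_u}}{1-\kappa}(1+16\gamma\eta_v)\,\mu(v).
\end{align*}
As $H_v=H_u+\eta_v$, this gives \eqref{eq:induct}. By \eqref{eq:depth}, the first factor in
\eqref{eq:induct} is at least $1-\e$, and the second is at most $(1-\e/4)^{-2}\le1+\e$.
\end{proof}

\subsection{Bounding the movement cost}\label{sec:movement}

Let $M:=\sum_vw_v\TV(Y(v))=\E\sum_t\|\Delta Y_t\|_w$.

\begin{lemma}\label{lem:envmove}
The envelopes satisfy
$\sum_vw_v\big(\TV(L(v))+\TV(U(v))\big)\le O(\e^{-1}\log(n/p))\,M$.
\end{lemma}

\begin{proof}
We begin with the truncated masses. For $v\prec u$, the identity $Y(v)=\lambda(v)Y(u)$ gives
\[
  Y_t(u)\,\Delta\lambda_t(v)=\Delta Y_t(v)-\lambda_{t-1}(v)\,\Delta Y_t(u).
\]
Since $\hat Z(u)\le Y(u)$ and $\sum_{v\prec u}\lambda(v)=1$,
\[
  \sum_{v\prec u}|\Delta Z_t(v)|
  \le|\Delta\hat Z_t(u)|+Y_t(u)\sum_{v\prec u}|\Delta\lambda_t(v)|
  \le|\Delta\hat Z_t(u)|+2\sum_{v\prec u}|\Delta Y_t(v)|.
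\]
By Lemma~\ref{lem:trunc}(iii), it follows that
$\sum_{v\prec u}\TV(Z(v))\le2\TV(Z(u))+2\sum_{v\prec u}\TV(Y(v))$.
Observation~\ref{obs:sum} and another use of Lemma~\ref{lem:trunc}(iii) now yield
\begin{equation}\label{eq:Za}
  \sum_vw_v\TV(Z(v))\le4M,\qquad\sum_vw_v\TV(a(v))\le O(\e^{-1}\log(n/p))\,M.
\end{equation}

For the envelopes, the definitions give, for $v\prec u$,
\begin{align*}
  |\Delta L_t(v)|&\le|\Delta a_t(v)|+s_{t-1}(v)|\Delta L_t(u)|+L_t(u)|\Delta s_t(v)|,\\
  |\Delta U_t(v)|&\le2|\Delta a_t(v)|+r_{t-1}(v)|\Delta U_t(u)|+U_t(u)|\Delta r_t(v)|.
\end{align*}
By Lemma~\ref{lem:env}, $L(u)\le m(u)$ and $U(u)\le2\mu(u)$. Here $m(u)$ and $\mu(u)$ are exactly
the weights $b$ in the two instances of \eqref{eq:sr}. Therefore
\begin{align*}
  \sum_{v\prec u}\TV(L(v))&\le\TV(L(u))
     +\sum_{v\prec u}\Big(\TV(a(v))+\frac{144}\gamma\TV(Z(v))\Big),\\
  \sum_{v\prec u}\TV(U(v))&\le2\TV(U(u))
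     +\sum_{v\prec u}\Big(2\TV(a(v))+\frac{288}\gamma\TV(Y(v))\Big).
\end{align*}
At a root, $\TV(L(v))=\TV(a(v))$ and $\TV(U(v))\le2\TV(a(v))$. The lemma follows from
Observation~\ref{obs:sum}, \eqref{eq:Za}, and $1/\gamma\le O(\e^{-1}\log n)$.
\end{proof}

\begin{lemma}\label{lem:between}
There is an adapted process $x$ in $\R_+^X$ with $x_0=Y_0$ and $L(v)\le x(v)\le U(v)$ for all $v$,
such that
\[
  \|\Delta x_t\|_w\le4\sum_vw_v\big(|\Delta L_t(v)|+|\Delta U_t(v)|\big).
\]
\end{lemma}

\begin{proof}
The bounds hold at time $0$ by \eqref{eq:m} and Lemma~\ref{lem:env}. Given $x_{t-1}$, let $x'(v)$
be the point of $[L_t(v),U_t(v)]$ nearest to $x_{t-1}(v)$. Then
\[
  |x'(v)-x_{t-1}(v)|\le e_v:=|\Delta L_t(v)|+|\Delta U_t(v)|.
\]
Set $x_t(v):=x'(v)$ at the roots. Suppose that $x_t(u)\in[L_t(u),U_t(u)]$ has been chosen at an
internal vertex $u$. By Lemma~\ref{lem:env},
\[
  \sum_{v\prec u}L_t(v)\le x_t(u)\le\sum_{v\prec u}U_t(v).
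\]
So we can adjust the values $x'(v)$, $v\prec u$, all in the same direction and within their
intervals, until they sum to $x_t(u)$. Call the results $x_t(v)$. The total adjustment is
$|x_t(u)-\sum_{v\prec u}x'(v)|\le|\Delta x_t(u)|+\sum_{v\prec u}e_v$. Hence
\[
  \sum_{v\prec u}|\Delta x_t(v)|\le|\Delta x_t(u)|+2\sum_{v\prec u}e_v.
\]
The numbers $x_t(v)$ are the subtree sums of a vector in $\R_+^X$, and
Observation~\ref{obs:sum} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
Fix a process $Y$. A flow that is optimal for $d$ is feasible for any other metric, so the random
ultrametric of Theorem~\ref{thm:frt} satisfies $\E\|z\|_{d'}\le O(\log n)\|z\|_d$ for every $z$.
Hence there is a fixed ultrametric $d'\ge d$ with
\[
  \E\sum_t\|\Delta Y_t\|_{d'}\le O(\Gamma)\,\E\sum_t\|\Delta Y_t\|_d.
\]
If $d$ is an ultrametric, take $d'=d$. Apply Lemma~\ref{lem:forest} to $d'$, and let $x$ be the
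process of Lemma~\ref{lem:between} on the resulting forest. At the leaves, \eqref{eq:m} and
Lemma~\ref{lem:env} give \eqref{eq:track}. Since $\|\cdot\|_d\le\|\cdot\|_w\le11\|\cdot\|_{d'}$,
Lemmas~\ref{lem:envmove} and~\ref{lem:between} give \eqref{eq:move}.
\end{proof}

\section{Algorithm and competitive analysis}\label{sec:analysis}

\subsection{From priors to a single algorithm}

The passage by separation and compactness is standard; see \cite{KMPS26,OAI26}. We give the
details because our state space is unbounded and we want a deterministic algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Let $\Omega$ be the set of nonempty finite sequences of admissible requests with
$\cost^*(\omega)<\infty$. It is closed under taking nonempty prefixes, and there is nothing to
prove for other sequences. A deterministic algorithm is an assignment
$\mathbf x=(\mathbf x[\omega])_{\omega\in\Omega}$ of points of $\R_+^X$: after seeing $\omega$, it
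moves to $\mathbf x[\omega]$. Let $J_\omega(\mathbf x)$ denote the left side of the inequality in
the theorem, and $c_\omega$ the right side. The function $J_\omega$ is convex and lower
semicontinuous, it depends only on the prefixes of $\omega$, and
\begin{equation}\label{eq:coercive}
  \|\mathbf x[\omega]-x_0\|\le\rho\,J_\omega(\mathbf x).
\end{equation}

Let $S\subseteq\Omega$ be finite and closed under nonempty prefixes, and let $\nu$ be a strictly
positive probability vector on $S$. We claim that some assignment on $S$ satisfies
\begin{equation}\label{eq:bayes}
  \sum_{\omega\in S}\nu_\omega J_\omega(\mathbf x)\le\sum_{\omega\in S}\nu_\omega c_\omega.
\end{equation}
Draw $\omega$ from $\nu$, pad it with blank symbols to a common length $T$, and let $\cF_t$ be
generated by the first $t$ symbols. Let $Y$ be an optimal offline trajectory for $\omega$, held
constant after $\omega$ ends. An optimum exists because the offline objective is lower
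semicontinuous and has bounded sublevel sets. Trackability provides an adapted process $x$, whose
values on the atoms without blanks define an assignment on $S$. On each such atom of $\cF_t$,
admissibility and \eqref{eq:track} give $\tilde f_t(x_t)\le\E_tf_t(Y_t)/(1-p)$. Summing over $t$
and using \eqref{eq:move} proves \eqref{eq:bayes}.

Now consider
\[
  \mathcal C:=\{e\in\R^S:\text{there is $\mathbf x$ with $J_\omega(\mathbf x)\le e_\omega$
  for all $\omega\in S$}\}\subseteq\R_+^S.
\]
This set is convex and upward closed. It is nonempty by \eqref{eq:bayes}, and closed by
\eqref{eq:coercive} and lower semicontinuity. If $c=(c_\omega)_{\omega\in S}$ were not in
$\mathcal C$, some $\nu$ would satisfy
$\langle\nu,c\rangle<\inf_{e\in\mathcal C}\langle\nu,e\rangle$. Upward closure forces $\nu\ge0$.
As $\mathcal C\subseteq\R_+^S$, the inequality survives a small increase of every coordinate of
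$\nu$. After normalizing, this contradicts \eqref{eq:bayes}. So the constraints
$J_\omega\le c_\omega$, $\omega\in S$, have a common solution.

By \eqref{eq:coercive}, that solution has $\mathbf x[\omega]$ in the compact set
$Q_\omega:=\{x\in\R_+^X:\|x-x_0\|\le\rho c_\omega\}$ for every $\omega\in S$. Extend it by $x_0$
outside $S$. We have shown that the closed subsets $\{J_\omega\le c_\omega\}$ of
$\prod_{\omega\in\Omega}Q_\omega$ have the finite intersection property. By Tychonoff's theorem
they have a common point, and this is the required algorithm.
\end{proof}

\subsection{Monotone costs and convex bodies}

\begin{theorem}\label{thm:functions}
Let $\e\in(0,1/2]$. Suppose that the offline cost at time $t$ is $f_t=g_t+h_t$, where
$g_t,h_t:\R_+^X\to[0,\infty]$ are convex and lower semicontinuous, $g_t$ is nonincreasing, $h_t$
is nondecreasing, and both are revealed at time $t$. There is a deterministic online algorithm with
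\begin{align*}
  \sum_t\Big[g_t\Big(\frac{x_t}{1-\e}\Big)+h_t\Big(\frac{x_t}{1+\e}\Big)\Big]
     &\le(1+\e)\,\cost^*,\\
  \sum_t\|x_t-x_{t-1}\|_d&\le O(\Gamma\e^{-1}\log(n/\e))\,\cost^*.
\end{align*}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:minimax} and~\ref{thm:track}, and since $(1-\e/2)^{-1}\le1+\e$, it is enough
to check that $f=g+h$ and $\tilde f(x):=g(x/(1-\e))+h(x/(1+\e))$ form an
$(\e/2,\e/2)$-admissible request. Take $Y,G,x$ as in the definition. Then
$x\ge(1-\e/2)^2\,\E[Y\mid G]\ge(1-\e)\,\E[Y\mid G]$ and $x\le(1+\e)\E Y$. Monotonicity, Jensen's
inequality, and $g,h\ge0$ give
\[
  \tilde f(x)\le\E[g(Y)\mid G]+\E h(Y)\le\frac{\E f(Y)}{1-\e/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $g_t$ be $0$ where the covering constraints of $K_t$ hold and $\infty$ elsewhere, and define
$h_t$ likewise from the packing constraints. Since the bodies are nonempty, $\cost^*$ is finite.
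The first inequality of Theorem~\ref{thm:functions} then says that $x_t\in K_t^\e$ for all $t$,
and the second bounds the movement.
\end{proof}

For bounded requests, positivity can be dropped if we allow an additive error $p$, which enters
the ratio only logarithmically.

\begin{theorem}\label{thm:convex}
Let $\e,p\in(0,1/2]$. There is a deterministic online algorithm that answers arbitrary nonempty
closed convex sets $K_t\subseteq[0,1]^X$ with points $x_t$ such that, for some $z_t\in K_t$,
\[
  |x_t(i)-z_t(i)|\le\e z_t(i)+p\qquad\forall i\in X.
\]
Its movement in $\|\cdot\|_d$ is at most $O(\Gamma\e^{-1}\log(n/p))$ times that of the best
offline trajectory with $y_t\in K_t$.
\end{theorem}

\begin{proof}
The set of permitted answers in $\R_+^X$ is compact and convex. Let $f$ and $\tilde f$ be the
$\{0,\infty\}$-valued indicators of $K_t$ and of this set. If $Y\in K_t$ almost surely and
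$\Pr(G)\ge1-p$, then $z:=\E Y\in K_t$ and $\E[Y(i)\one_G]\ge z(i)-p$ for every $i$. Thus
$(f,\tilde f)$ is $(\e,p)$-admissible, and Theorems~\ref{thm:minimax} and~\ref{thm:track} apply.
\end{proof}

\subsection{The lower bound}

We use two known bounds for the randomized $(n-1)$-server problem on $n$ points, both valid when
an additive constant is allowed. The competitive ratio is $\Omega((\log n)^2)$ on some metric
\cite{BCR23}, and $\Omega(\log n)$ on the uniform metric \cite{FKL91}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $(X,d)$ be one of these spaces, with diameter $R$, and place $o$ at distance $R$ from every
site. In the uniform case this is an ultrametric. Identify a configuration of $n-1$ servers on
distinct points with its unoccupied point, and let $x_0$ be the unit mass at the initially
unoccupied point. Write $|x|:=\sum_ix(i)$, and translate a server request at $i$ into the positive
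body $\{x\in\R_+^X:x(i)\le0,\ 1\le|x|\le1\}$. The offline chasing cost is at most the offline
server cost.

An algorithm with slack $1/2$ answers with $x_t(i)=0$ and $|x_t|\ge1/2$. Let
$\bar x_t:=x_t/|x_t|$. Consider a $1$-Lipschitz function $\varphi$ on $X$, shifted to take values
in $[0,R]$. Both $\varphi$ and the constant function $R$ remain $1$-Lipschitz when extended by $0$
at $o$. Therefore
\[
  \langle\varphi,\bar x_t-\bar x_{t-1}\rangle
  =\frac{\langle\varphi,x_t-x_{t-1}\rangle-(|x_t|-|x_{t-1}|)\langle\varphi,\bar x_{t-1}\rangle}
        {|x_t|}
  \le4\|x_t-x_{t-1}\|_d.
\]
By duality, $\bar x_{t-1}$ and $\bar x_t$ have a coupling with expected distance at most
$4\|x_t-x_{t-1}\|_d$. Moving the unoccupied point according to these couplings gives a randomized
server algorithm whose expected cost is at most four times that of the chasing algorithm.
\end{proof}

\subsection{Server problems with resource augmentation}

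Consider disjoint finite metric spaces $M_1,\ldots,M_m$ with $N\ge2$ points in total, where $M_j$
carries $k_j$ servers. A request is a set of at most $\ell$ points of $\bigcup_jM_j$, one of which
must be occupied by a server. The weighted $k$-server problem with $\ell$ distinct weights on an
$n$-point metric is the case of $\ell$ scaled copies of that metric, so that $N=\ell n$. The
generalized $k$-server problem and $k$-server with set requests are also special cases.

For weighted $k$-server on \emph{uniform} metrics, \cite{GKP23} gives an efficient
$O(\ell^2\log\ell)$-competitive algorithm with $2\ell k_j$ servers of each weight. It also shows
that the natural linear relaxation has an unbounded integrality gap when the augmentation factor
is below $\ell$. On general metrics, treating configurations as the states of a metrical task
system gives the ratio $O(k^2(\log n)^2)$ without augmentation, where $k=\sum_jk_j$. The next bound
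holds on all finite metrics and does not involve $k$.

\begin{theorem}\label{thm:servers}
For $\e\in(0,1/2]$, there is a randomized online algorithm that uses
$\lfloor(1+\e)\ell k_j\rfloor$ servers in $M_j$ and is
$O(\e^{-2}\ell\log N\log(N/\e))$-competitive against the offline optimum with $k_j$ servers
in $M_j$.
\end{theorem}

\begin{proof}
Let $X:=\bigcup_jM_j$. Replace the metric of each $M_j$ by the random ultrametric of
Theorem~\ref{thm:frt}. Extend these to an ultrametric $d'$ on $X\cup\{o\}$ by giving all other
pairs a common distance, more than four times every diameter. The forest constructed in
Lemma~\ref{lem:forest} then has one tree for each $M_j$.

Put $\e':=\e/4$, and let $x_0$ be the initial offline configuration. Run the algorithm of
Theorem~\ref{thm:main} for $d'$, with slack $\e'$, translating a request $R$ into the body
\[
  \Big\{x\in\R_+^X:\sum_{i\in R}x(i)\ge1,\ \ \sum_{i\in M_j}x(i)\le k_j\ \ \forall j\Big\}.
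\]
Offline server configurations lie in these bodies. So $\E\sum_t\|\Delta x_t\|_w$ is at most
$O(\e^{-1}\log N\log(N/\e))$ times the offline server cost.

Draw $\xi$ once, uniformly from $[1,1+\e']$ and independently of $d'$, and define
\[
  I_t(v):=\Big\lfloor\frac{\xi\,\ell\,x_t(v)}{1-\e'}\Big\rfloor.
\]
Then $\sum_{v\prec u}I_t(v)\le I_t(u)$. Some $i\in R$ has $x_t(i)\ge(1-\e')/\ell$, and hence
$I_t(i)\ge1$. Since $(1+\e')^2/(1-\e')\le1+\e$, the value at the root of the $j$th tree is at most
$\lfloor(1+\e)\ell k_j\rfloor$. We can therefore place virtual servers on the vertices so that the
subtree of each non-root $v$ holds exactly $I_t(v)$ of them, with the rest at the roots. They serve
the request, and they move at most $\sum_vw_v|\Delta I_t(v)|$ in step $t$.

The function $\psi(y):=\E\lfloor\xi y\rfloor$ vanishes on $[0,1/2]$. For $y\ge1/2$, write
$\psi(y)=(\e'y)^{-1}\int_y^{(1+\e')y}\lfloor s\rfloor\,ds$. Almost everywhere,
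\[
  0\le\psi'(y)\le\frac{(1+\e')^2y-(y-1)}{\e'y}\le\frac3{\e'}.
\]
As $\lfloor\xi y\rfloor$ is monotone in $y$, this gives
$\E|\lfloor\xi y\rfloor-\lfloor\xi y'\rfloor|\le3|y-y'|/\e'$ for all $y,y'\ge0$. The expected
virtual movement is thus at most $O(\ell/\e)\,\E\sum_t\|\Delta x_t\|_w$.

Finally, pair each real server with a virtual one, and move it only when its partner serves a
request. Tree distances between leaves dominate the original distances. Apart from its first move,
which costs at most $\diam(M_j)$, a real server therefore travels no farther than its partner.
\end{proof}

\begin{thebibliography}{BCLLM18}
\small
\bibitem[AGGT21]{AGGT21} C.~J. Argue, A.~Gupta, G.~Guruganesh, and Z.~Tang.
Chasing convex bodies with linear competitive ratio. \emph{J. ACM}, 2021. arXiv:1905.11877.

\bibitem[BBLS23]{BBLS23} S.~Bhattacharya, N.~Buchbinder, R.~Levin, and T.~Saranurak.
Chasing positive bodies. \emph{FOCS}, 2023. arXiv:2304.01889.

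\bibitem[BC22]{BC22} N.~Bansal and C.~Coester.
Online metric allocation and time-varying regularization. \emph{ESA}, 2022. arXiv:2111.15169.

\bibitem[BCLL19]{BCLL19} S.~Bubeck, M.~B. Cohen, J.~R. Lee, and Y.~T. Lee.
Metrical task systems on trees via mirror descent and unfair gluing. \emph{SODA}, 2019.

\bibitem[BCLLM18]{BCLLM18} S.~Bubeck, M.~B. Cohen, J.~R. Lee, Y.~T. Lee, and A.~M\k{a}dry.
$k$-server via multiscale entropic regularization. \emph{STOC}, 2018.

\bibitem[BCR23]{BCR23} S.~Bubeck, C.~Coester, and Y.~Rabani.
The randomized $k$-server conjecture is false! \emph{STOC}, 2023. arXiv:2211.05753.

\bibitem[Chr26]{Chr26} N.~Christianson.
A linear lower bound for convex body chasing in every norm. arXiv:2610.32670, 2026.

\bibitem[CL19]{CL19} C.~Coester and J.~R. Lee.
Pure entropic regularization for metrical task systems. \emph{COLT}, 2019.

\bibitem[EL21]{EL21} F.~Ebrahimnejad and J.~R. Lee.
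Multiscale entropic regularization for MTS on general metric spaces. arXiv:2111.10908, 2021.

\bibitem[FKL+91]{FKL91} A.~Fiat, R.~Karp, M.~Luby, L.~McGeoch, D.~Sleator, and N.~Young.
Competitive paging algorithms. \emph{J. Algorithms}, 12, 1991.

\bibitem[FL93]{FL93} J.~Friedman and N.~Linial.
On convex body chasing. \emph{Discrete Comput. Geom.}, 9:293--321, 1993.

\bibitem[FRT04]{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. System Sci.}, 69, 2004.

\bibitem[GKP23]{GKP23} A.~Gupta, A.~Kumar, and D.~Panigrahi.
Efficient algorithms and hardness results for the weighted $k$-server problem.
arXiv:2307.11913, 2023.

\bibitem[KMPS26]{KMPS26} T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla.
Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

\bibitem[OAI26]{OAI26} OpenAI.
Squared-logarithmic randomized $k$-server on arbitrary metrics.
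Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Sel20]{Sel20} M.~Sellke.
Chasing convex bodies optimally. \emph{SODA}, 2020. arXiv:1905.11968.
\end{thebibliography}

\end{document}
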